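\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Vol}{\mathrm{Vol}}
\DeclareMathOperator{\Hess}{Hess}

\begin{document}
\title{Optimal volume growth of manifolds with densities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Munteanu and Wang estimated the Riemannian volume growth of a complete $n$-manifold whose Bakry-\'Emery curvature is bounded below and whose weight has a gradient of linear growth. We show that their estimates persist if the gradient bound holds only on a set of lower density greater than $(\frac{n-1}{n+1})^2$, and that any such threshold must tend to one with $n$. Using a two-point Laplacian comparison theorem, we also prove a Bishop type inequality which is sharp up to a dimensional factor. In the borderline case of growth $e^{C\sqrt R}$, we find the best constant $C$ and the exact polynomial correction in all dimensions $n\ge3$.
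\end{abstract}

\maketitle

\section{Introduction}

Bishop's theorem converts a lower bound on the Ricci curvature into an upper bound on the volume of balls. On a smooth metric measure space $(M,g,e^{-f}dv)$, the roles of the Ricci curvature and the Laplacian are played by the Bakry-\'Emery curvature \cite{BE} and the weighted Laplacian,
\[
\Ric_f=\Ric+\Hess f,\qquad \Delta_f=\Delta-\langle\nabla f,\nabla\,\cdot\,\rangle .
\]
Comparison theorems for the weighted volume can be found in Wei and Wylie \cite{WW}. Our concern is the Riemannian volume. Throughout, $M$ is complete and connected of dimension $n\ge2$, a point $p\in M$ is fixed, and
\[
r=d(p,\cdot),\qquad V(R)=\Vol(B_p(R)).
\]

Extending an estimate of Munteanu and Sesum \cite{MS} for steady Ricci solitons, Munteanu and Wang \cite[Theorem 1.1]{MW} proved the following. If $\Ric_f\ge\lambda$ and
\begin{equation}\label{grad}
|\nabla f|\le\alpha r+\beta
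\end{equation}
on all of $M$, where $\alpha,\beta\ge0$, then for $R>0$
\begin{equation}\label{old}
V(R)\le
\begin{cases}
C_1e^{C_2\sqrt R}&\text{if }\alpha=\lambda,\\
Ce^{\sqrt{(n-1)(\alpha-\lambda)}\,R}&\text{if }\alpha>\lambda.
\end{cases}
\end{equation}
The second exponent is attained by hyperbolic space. In the first case, neither the order $\sqrt R$ nor the constant $C_2$ is shown there to be optimal.

Euclidean growth holds under stronger assumptions on $f$; see \cite[Theorem 1.4]{MW}, \cite{CRZ} and, for steady solitons, \cite{WWu}. When $\lambda\le0$ and $|\nabla f|\le\beta$, Zhang and Zhu \cite{ZZ} proved $V(R)\le c(n)R^ne^{2\beta R-\lambda R^2}$. Integral conditions on $\nabla f$ are used in \cite{ZZ} for small balls, and by Ye and Zhu \cite{YZ} for the weighted volume.

We first show that \eqref{grad} may fail in an arbitrary way on a definite proportion of the manifold. Put
\[
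\tau_n=\Big(\frac{n-1}{n+1}\Big)^2 .
\]

\begin{theorem}\label{A}
Suppose $\Ric_f\ge\lambda$. Given $\alpha\ge\max\{\lambda,0\}$ and $\beta\ge0$, let $G$ be the set where \eqref{grad} holds. If
\begin{equation}\label{dens}
\liminf_{R\to\infty}\frac{\Vol(G\cap B_p(R))}{V(R)}>\tau_n,
\end{equation}
then \eqref{old} holds, with constants independent of $R$.
\end{theorem}

In dimension three, for instance, it is enough to control $\nabla f$ on a little more than a quarter of each large ball.

We next sharpen the conclusion. Let $V_k(R)$ be the volume of a ball of radius $R$ in the simply connected $n$-dimensional space form of curvature $-k^2$.

\begin{theorem}\label{B}
Suppose $\Ric_f\ge\lambda$ with $\lambda\le0$. Let $\alpha,\beta\ge0$ and $R>0$, and assume
\begin{equation}\label{mean}
\frac1{V(t)}\int_{B_p(t)}|\nabla f|\,dv\le\alpha t+\beta\qquad\text{for all }t\ge R.
\end{equation}
Then
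\[
V(R)\le c(n)\,V_k(R),\qquad\text{where}\quad (n-1)k^2=\alpha-\lambda+\frac\beta R.
\]
For every choice of these parameters, there are spaces satisfying $\Ric_f\ge\lambda$ and \eqref{grad} for which $V(R)$ is arbitrarily close to $V_k(R)$.
\end{theorem}

Now consider the borderline case $\alpha=\lambda$. For $\lambda,\beta\ge0$, not both zero, let $\mathcal M$ be the class of pointed $n$-dimensional spaces with $\Ric_f\ge\lambda$ and $|\nabla f|\le\lambda r+\beta$. Set
\[
(E,\mu)=\begin{cases}
\big(\beta,\ n/2\big)&\text{if }\lambda=0,\\
\big(2\beta+\pi\sqrt{(n-1)\lambda/2},\ 1/2\big)&\text{if }\lambda>0.
\end{cases}
\]

\begin{theorem}\label{C}
There is $C=C(n,\lambda,\beta)$ such that every member of $\mathcal M$ satisfies
\begin{equation}\label{crit}
V(R)\le C R^{\mu}e^{\sqrt{(n-1)ER}}\qquad\text{for }R\ge1.
\end{equation}
If $\lambda=0$ or $n\ge3$, this is optimal in two senses.
\begin{enumerate}
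\item For each large $R$, some member of $\mathcal M$ has $V(R)\ge C^{-1}R^\mu e^{\sqrt{(n-1)ER}}$.
\item For each $c<\sqrt{(n-1)E}$, a single member of $\mathcal M$ has $V(R)\ge e^{c\sqrt R}$ for all large $R$.
\end{enumerate}
\end{theorem}

In these cases the infimum of the constants $C_2$ valid for the whole class is therefore $\sqrt{(n-1)E}$. For $\beta>0$ it jumps by a factor $\sqrt2$ at $\lambda=0$.

One might hope to replace \eqref{grad} by the corresponding growth bound for $f$ itself, or to replace $\tau_n$ by zero. Both are impossible in general.

\begin{theorem}\label{D}
For every $n\ge5$ there is a space with $\Ric_f\ge0$, $|f|\le C(1+r)$ and $V(R)\ge C^{-1}e^R$ for $R\ge1$. Given $\tau<1$, for all large $n$ the space can be chosen so that, for some $\beta$, the set $\{|\nabla f|\le\beta\}$ fills a proportion at least $\tau$ of $B_p(R)$ for all large $R$.
\end{theorem}

We do not determine the least threshold in \eqref{dens} for a fixed $n$, nor the best constant in \eqref{crit} when $n=2$ and $\lambda>0$.

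Section \ref{s2} contains the proofs of Theorem \ref{A} and of \eqref{crit} for $\lambda>0$. The two-point comparison theorem and the remaining upper bounds are in Section \ref{s3}. The examples for Theorems \ref{B} and \ref{C} are built in Section \ref{s4}, and those for Theorem \ref{D} in Section \ref{s5}.

\section{Volume bounds from partial control of the gradient}\label{s2}

From now on $N=n-1$. Along a unit speed geodesic $\gamma$, before the cut point of $\gamma(0)$, let $J$ be the volume density in polar coordinates about $\gamma(0)$. Write $m=J'/J$ and $m_f=m-f'$. We start from the Riccati inequality
\begin{equation}\label{ric}
m'+\frac{m^2}N+\Ric(\gamma',\gamma')\le0.
\end{equation}
Let $\varphi$ be smooth with $\varphi(0)=0$. Since $2\varphi\varphi'm-\varphi^2m^2/N\le N\varphi'^2$, integration gives
\begin{equation}\label{index}
\varphi^2(r)\,m(r)\le\int_0^r\big(N\varphi'^2-\varphi^2\Ric(\gamma',\gamma')\big)\,dt.
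\end{equation}

The next estimate requires no growth condition on $f$. As in \cite{MS,MW}, it exploits the quadratic term in \eqref{ric}. The additional ingredient is \eqref{key}.

\begin{proposition}\label{P1}
Suppose $\Ric_f\ge\lambda$. Let $r_0,J_0>0$ and $Q$ be such that
\[
m_f(r_0)+\lambda r_0\le Q,\qquad J(r_0)\le J_0
\]
along every geodesic from $p$ which minimizes beyond $r_0$. For $R>r_0$ and $a>-Q$, define $k>0$ by $Nk^2R=a+Q$. Then
\[
\Vol\{x\in B_p(R):\partial_rf\le\lambda r+a\}\le\tau_nV(R)+V(r_0)+c(n)J_0\,k^{-1}e^{NkR}.
\]
\end{proposition}

\begin{proof}
Fix such a geodesic, and let $T$ be the smaller of $R$ and its cut distance. On $[r_0,T)$ put $z=-m_f-\lambda r-a$. Then $z(r_0)\ge-Nk^2R$, and \eqref{ric} gives
\[
z'\ge m^2/N\ge2km-Nk^2.
\]
So $z$ is nondecreasing and $2k\ln(J/J_0)\le z+Nk^2(R+r)$. In particular,
\begin{equation}\label{early}
J\le2J_0e^{Nk(R+r)/2}\qquad\text{wherever }z\le k.
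\end{equation}
Let $r_1$ be the first point of $[r_0,T)$ where $z\ge k$, with $r_1=T$ if there is none. Then $\int_{r_0}^{r_1}J\le4J_0k^{-1}e^{NkR}$.

Suppose $r_1<T$, and let $\chi$ be the indicator function of $\{f'\le\lambda r+a\}$. On $[r_1,T)$ set $\sigma=m/z$, so that $(J/z)'\le(\sigma-\sigma^2/N)J$. The factor $\sigma-\sigma^2/N$ never exceeds $N/4$. Where $\chi=1$ we have $m=m_f+f'\le-z$, so the factor is at most $-1-1/N$. Since $\tau_n=N^2/(N+2)^2$, these two bounds combine to
\begin{equation}\label{key}
\Big(\frac Jz\Big)'\le\frac{(N+2)^2}{4N}\,(\tau_n-\chi)\,J.
\end{equation}
As $J/z$ stays positive,
\[
\int_{r_1}^T(\chi-\tau_n)J\le\frac{J(r_1)}{z(r_1)}\le2J_0k^{-1}e^{NkR}.
\]
The last step uses the hypothesis if $r_1=r_0$, and \eqref{early} otherwise. Hence in all cases $\int_{r_0}^T(\chi-\tau_n)J\le6J_0k^{-1}e^{NkR}$. Integrate over the initial directions and add $V(r_0)$.
\end{proof}

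\begin{proof}[Proof of Theorem \ref{A}]
Take $r_0$ below the injectivity radius at $p$, so that suitable $Q\ge1$ and $J_0$ exist. With $a=(\alpha-\lambda)R+\beta$, we have $\partial_rf\le\lambda r+a$ almost everywhere on $G\cap B_p(R)$. By \eqref{dens}, the term $\tau_nV(R)$ in Proposition \ref{P1} can be absorbed for large $R$. Thus
\[
V(R)\le C\big(1+k^{-1}e^{NkR}\big),\qquad NkR=\sqrt{N(\alpha-\lambda)R^2+N(\beta+Q)R}.
\]
If $\alpha=\lambda$, both $k^{-1}$ and $NkR$ are constant multiples of $\sqrt R$. If $\alpha>\lambda$, then $k^{-1}$ is bounded and $NkR\le\sqrt{N(\alpha-\lambda)}\,R+C$. Enlarging the constants covers the remaining radii.
\end{proof}

\begin{proof}[Proof of \eqref{crit} for $\lambda>0$]
Set
\begin{equation}\label{r0}
\kappa=\sqrt{2\lambda/N},\qquad r_0=\frac\pi{2\kappa},\qquad\text{so that}\quad E=2\beta+2\lambda r_0 .
\end{equation}
Use $\varphi=\sin\kappa t$ in \eqref{index}. Since $(\varphi^2)'\ge0$ on $[0,r_0]$ and $-f'\le\lambda t+\beta$,
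\begin{align*}
m_f(r_0)&\le\int_0^{r_0}\big(N\varphi'^2-\lambda\varphi^2-(\varphi^2)'f'\big)\\
&\le\lambda r_0+\beta+\int_0^{r_0}\big(N\varphi'^2-2\lambda\varphi^2\big)=\lambda r_0+\beta.
\end{align*}
The choice $\varphi=t$ gives $m\le N/r+2(\lambda r_0+\beta)$ for $r\le r_0$. Hence $J(r_0)$ and $V(r_0)$ are bounded in terms of $n,\lambda,\beta$. Now apply Proposition \ref{P1} with $Q=\beta+2\lambda r_0$ and $a=\beta$. Its left side is $V(R)$, and $Nk^2R=E$.
\end{proof}

\section{A two-point comparison theorem}\label{s3}

The constant $Q$ above is the cost of using geodesics from $p$. For $\lambda\le0$ we remove it by moving the center. This calls for a comparison theorem in both variables of $d(x,y)$. Superscripts will indicate the variable of differentiation, and $J(x,y)$ is the polar volume density about $x$, evaluated at $y$.

\begin{proposition}\label{P2}
Suppose $\Ric_f\ge\lambda$. Let $k>0$ and $s(t)=k^{-1}\sinh kt$. If $y\ne x$ is not in the cut locus of $x$, then $d=d(x,y)$ satisfies
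\[
\Delta_f^xd+\Delta_f^yd\le2k\coth(kd)\Big(N-\ln\frac{J(x,y)}{s(d)^N}\Big)-(Nk^2+\lambda)\,d.
\]
\end{proposition}

The weight does not appear on the right. As $k\to0$, one recovers the sum of \cite[Proposition 2.1]{MW} and its reverse; the multiplier $\sinh^2$ is also suggested in \cite{MW}. A two-point inequality without the Jacobian term is due to Bamler \cite[Section 3]{Ba}.

\begin{proof}
Along the minimizing geodesic from $x$ to $y$, put $h=\Ric(\gamma',\gamma')+Nk^2$. With $\varphi=s$, inequality \eqref{index} reads
\[
m(t)\le Nk\coth kt-s(t)^{-2}\int_0^ts^2h .
\]
Applying this at $t=d$, in both directions, we get
\[
\Delta^xd+\Delta^yd\le2Nk\coth kd-\int_0^d\frac{s(t)^2+s(d-t)^2}{s(d)^2}\,h(t)\,dt.
\]
Integrating it over $(0,d)$ instead, and using $\int_t^ds^{-2}=\frac{s(d-t)}{s(t)s(d)}$, we get
\[
\ln\frac{J(x,y)}{s(d)^N}\le-\int_0^d\frac{s(t)s(d-t)}{s(d)}\,h(t)\,dt.
\]
Multiply the last inequality by $2k\coth kd$ and add it to the previous one. Because
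\[
s(t)^2+s(d-t)^2+2\cosh(kd)\,s(t)s(d-t)=s(d)^2,
\]
the integral terms add up to
\[
-\int_0^dh\le-(Nk^2+\lambda)d+f'(d)-f'(0).
\]
Finally, $\Delta^x_fd=\Delta^xd+f'(0)$ and $\Delta_f^yd=\Delta^yd-f'(d)$.
\end{proof}

We deduce an entropy inequality, again with no growth condition on $f$. All integrals over $M$ are taken with respect to $dv$.

\begin{proposition}\label{P3}
Suppose $\Ric_f\ge\lambda$ with $-N\le\lambda\le0$. If $u\in H_0^1(B_p(R))$ and $\int u^2=1$, then
\[
\mathcal W(u):=\int\big(|\nabla u|^2+|\nabla f|\,u^2+2u^2\ln u^2\big)\ge-(N-\lambda)R-c(n).
\]
\end{proposition}

The proof passes to a minimizer, a device familiar from logarithmic Sobolev inequalities \cite{Ro}, and then selects a center by extremizing an averaged function of the distance. A related choice of center is made on graphs by Ding, Liu and Zhou \cite[Appendix A]{DLZ}.

\begin{proof}
Here $c$ denotes constants depending only on $n$.

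\emph{Step 1: the minimizer.} Since $t\ln t\ge-1/e$, a minimizing sequence for $\mathcal W$ is bounded in $H_0^1$. By Rellich's theorem and Fatou's lemma, the infimum $\Lambda$ is attained at some $v$. Put $\rho=v^2$. For a Lipschitz function $\omega$, differentiating $\mathcal W$ along the normalizations of $(1+\varepsilon\omega)v$ yields
\[
\int\omega\big(|\nabla v|^2+|\nabla f|\rho+2\rho\ln\rho-\Lambda\rho\big)=-\int v\langle\nabla v,\nabla\omega\rangle.
\]
If $\omega>0$ and $|\nabla\omega|\le c\,\omega$, then $|\nabla\rho|=2|v||\nabla v|$ and Young's inequality give
\begin{equation}\label{EL}
\int\omega\big(|\nabla\rho|+|\nabla f|\rho\big)\le\int\omega\rho\,(\Lambda+c-2\ln\rho).
\end{equation}

\emph{Step 2: the center.} Take a smooth function $\sigma$ with $\sigma=1/4$ on $[0,R]$, $\sigma=n$ on $[R+1,\infty)$ and $0\le\sigma'\le2n$. Define
\[
\psi(t)=\exp\Big(-\int_0^t\sigma(s)\tanh s\,ds\Big),\qquad\omega=\sigma\psi .
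\]
Then $\psi'=-\omega\tanh t$ and $|\psi''|+|\omega'|\le c\,\omega$. The positive function
\[
\Phi(x)=\int\psi(d(x,y))\rho(y)\,dv(y)
\]
is continuous and tends to zero at infinity, so it has a maximum point $x_0$. Below, $d$, $J$, $\psi=\psi(d)$ and $\omega=\omega(d)$ are evaluated at $(x_0,y)$, and integrals are in $y$.

The function $d^2$ is semiconcave in each variable, uniformly on compact sets \cite[Section 3]{CMS}. Since $\psi(d)$ is a smooth decreasing function of $d^2$, it is semiconvex in the same sense. Its second difference quotients at $x_0$ are thus bounded below uniformly for $y\in B_p(R)$, and they converge for almost every $y$. Fatou's lemma gives $\int\rho\,\Delta^x\psi\le0$, and dominated convergence gives $\int\rho\,\nabla^x\psi=0$.

Semiconvexity in $y$ shows that the pointwise Laplacian $\Delta^y\psi$ is locally bounded below and is at most the distributional one. Approximating $v$ by smooth compactly supported functions and using Fatou's lemma again, we find $\int\rho\,\Delta^y\psi\le-\int\langle\nabla\rho,\nabla^y\psi\rangle$. Since $|\psi'|\le\omega$, we conclude that
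\begin{equation}\label{max}
\int\rho\,(\Delta_f^x+\Delta_f^y)\psi\le\int\omega\big(|\nabla\rho|+|\nabla f|\rho\big).
\end{equation}

\emph{Step 3: comparison.} Proposition \ref{P2} with $k=1$ gives, almost everywhere,
\begin{align*}
(\Delta_f^x+\Delta_f^y)\psi
&\ge2\psi''+\omega\Big(2\ln\frac J{\sinh^Nd}-2N+(N+\lambda)\,d\tanh d\Big)\\
&\ge\omega\big(2\ln J-(N-\lambda)d-c\big).
\end{align*}
We used $\sinh d\le e^d$, $d\tanh d\ge d-1$ and $0\le N+\lambda\le N$. Put $b=(N-\lambda)/2\in[\frac12,N]$. Together with \eqref{EL} and \eqref{max}, this shows
\[
\int\omega\rho\ln\frac{\rho J}{H}\le0,\qquad H:=e^{bd+\Lambda/2+c}.
\]
Now $\rho\ln(\rho J/H)\ge\rho-H/J$, which also shows that the integral converges. In polar coordinates about $x_0$ the factor $1/J$ cancels, so
\[
\int\omega\rho\le c\,e^{\Lambda/2}\int_0^\infty\psi(t)e^{bt}\,dt\le c\,\psi(R)\,e^{bR+\Lambda/2}.
\]
The last step holds because $\psi(t)\le\psi(R)e^{(R-t)/4}$ for $t\le R$, and $\psi(t)\le c\,\psi(R)e^{-n(t-R)}$ for $t\ge R$. On the other hand,
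\[
4\int\omega\rho\ge\Phi(x_0)\ge\Phi(p)\ge\psi(R).
\]
Therefore $\Lambda\ge-2bR-c$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{B}]
Let $K=\max\{k,1/R\}$, and note that $K^{-n}e^{NKR}\le c(n)V_k(R)$. After rescaling we may assume $K=1$. Then
\begin{equation}\label{norm}
(\alpha-\lambda)t+\beta\le Nt\quad\text{for }t\ge R,
\end{equation}
so $-N\le\lambda\le0$, and we must show $V(R)\le c(n)e^{NR}$.

By \eqref{mean}, \eqref{norm} and Markov's inequality, $|\nabla f|\le nNt$ on a proportion at least $1-1/n>\tau_n$ of $B_p(t)$. Proposition \ref{P1} with $a=(n+1)Nt$ then gives $V(t)=O(e^{N\sqrt{n+1}\,t})$. Consequently $e^{-n^2t}V(t)$ tends to zero, and attains its maximum over $[R,\infty)$ at some $T$. In particular, $V(T+1)\le e^{n^2}V(T)$.

Let $u$ be the $L^2$ normalization of $\min\{1,(T+1-r)_+\}$. Then $u^2\le1/V(T)$ and $\int|\nabla u|^2\le e^{n^2}$. Moreover, $u^2$ is a positive superposition of the indicator functions of $B_p(t)$ for $T\le t\le T+1$. So \eqref{mean} gives $\int|\nabla f|u^2\le\alpha(T+1)+\beta$. By Proposition \ref{P3} and \eqref{norm},
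\[
2\ln V(T)\le(N+\alpha-\lambda)(T+1)+\beta+c(n)\le2N(T+1)+c(n).
\]
Hence $V(R)\le e^{-n^2(T-R)}V(T)\le c(n)e^{NR}$.
\end{proof}

For $\alpha=\lambda=0$ we have $k=\sqrt{\beta/(NR)}$. Once $\beta R\ge N$, the volume $V_k(R)$ is comparable to $(R/\beta)^{n/2}e^{\sqrt{N\beta R}}$. This proves \eqref{crit} for $\lambda=0$.

\section{Sharpness of the volume bounds}\label{s4}

We use metrics $dr^2+e^{2u(r,\theta)}g_{S^N}$ on $\mathbb R^n$, with $p$ the origin. The level spheres $\Sigma$ of $r$ are umbilic. For a unit vector $Y$ tangent to $\Sigma$, the Gauss, Codazzi and Riccati equations give
\begin{equation}\label{curv}
\begin{aligned}
\Ric_f(\partial_r,\partial_r)&=f_{rr}-N(u_{rr}+u_r^2),\\
\Ric_f(\partial_r,Y)&=Y(f_r)-u_rY(f)-(N-1)Y(u_r),\\
\Ric_f(Y,Y)&=\Ric_f^\Sigma(Y,Y)+f_ru_r-u_{rr}-Nu_r^2.
\end{aligned}
\end{equation}
If $f$ and $\phi=e^u$ are radial, the eigenvalues of $\Ric_f$ are $f''-N\phi''/\phi$ and
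\[
\mathcal T=-\frac{\phi''}\phi+(N-1)\frac{1-\phi'^2}{\phi^2}+\frac{f'\phi'}\phi .
\]

\subsection{Nonpositive lower bound}

\begin{lemma}\label{L1}
Let $\lambda\le0$, and let $q\ge-\lambda/N$ be smooth, even and nonincreasing on $[0,\infty)$. Define $\phi$ and $f$ by
\[
\phi''=q\phi,\qquad f''=Nq+\lambda,\qquad\phi(0)=f(0)=f'(0)=0,\quad\phi'(0)=1.
\]
Then $\Ric_f\ge\lambda$.
\end{lemma}

\begin{proof}
The radial eigenvalue is $\lambda$. Put $\bar q=r^{-1}\int_0^rq\ge q$. Since $\phi$ is convex, $\phi'/\phi\ge1/r$ and $(\phi^2)'$ is increasing. Chebyshev's integral inequality gives $\phi'^2-1=\int_0^rq\,(\phi^2)'\le\bar q\phi^2$. As $f'=r(N\bar q+\lambda)\ge0$, we obtain $\mathcal T\ge-N\bar q+f'/r=\lambda$.
\end{proof}

With $k$ as in Theorem \ref{B}, choose $q=k^2$ on $[0,R-\varepsilon]$ and $q=-\lambda/N$ on $[R,\infty)$. Then
\[
0\le f'\le(\alpha+\beta/R)\min\{r,R\}\le\alpha r+\beta,
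\]
and $V(R)\to V_k(R)$ as $\varepsilon\to0$. This completes the proof of Theorem \ref{B}, and gives Theorem \ref{C}(1) for $\lambda=0$.

\subsection{Positive lower bound}

Let $\lambda>0$ and $n\ge3$. Keep the notation \eqref{r0}, and set $r_1=2E/\lambda>r_0$. Our examples begin with a thin cap, on which $f'$ is close to its least permitted value $-\lambda r-\beta$.

\begin{lemma}\label{L2}
Let $y\ge0$ be smooth on $[0,\infty)$ and zero on $[0,r_1]$. Assume that $y'\le\lambda$, that $\int_0^ry\le13$ whenever $ry(r)\le4$, and that
\[
e_y:=N\sup_r\Big(y(r)+\int_0^ry^2\Big)<E.
\]
For $0<\varepsilon<E-e_y$, there is a radial member of $\mathcal M$ with $\phi(r_1)\ge c(n,\lambda,\beta)>0$ such that, for $r\ge r_1$,
\[
\phi'/\phi=y,\qquad 0\le f'-(\lambda r+\beta-E)\le e_y+\varepsilon .
\]
\end{lemma}

\begin{proof}
Let $a\in(0,\frac14)$ be small depending only on $n,\lambda,\beta$, and let $\delta>0$ be much smaller. Choose a smooth nonincreasing $\chi$ equal to $1$ near $0$, to $a$ on $[\delta,r_0-\delta]$, and to $0$ on $[r_0-\delta/2,\infty)$. Put
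\[
\phi(r)=\int_0^r\chi(t)\cos\kappa t\,dt\quad\text{on }[0,r_1],
\]
and continue $\phi$ by $\phi'=y\phi$. On $[0,r_1]$ it is concave and nondecreasing, with $\phi\le r$ and $\frac a{2\kappa}\le\phi(r_1)\le\frac{2a}\kappa$.

The function $K=-N\phi''/\phi$ has integral at least $1/(4\delta)$ over the interval $I=\{r<\delta:\phi'<\frac12\}$. As $\delta\to0$, it converges to $2\lambda$ locally uniformly on $(0,r_0)$. So for small $\delta$ there are smooth $h_1,h_2\ge0$, compactly supported in $I$ and $(\delta,r_0)$ respectively, such that on $(0,r_1]$
\[
h_1+h_2\le K,\qquad h_2\le2\lambda,\qquad\int h_1=\beta,\qquad\int h_2\ge2\lambda r_0-\varepsilon.
\]
Define $f$ by $f(0)=0$ and
\[
f'=\lambda r-\int_0^r(h_1+h_2)+Ny+N\int_0^ry^2.
\]
Near the origin $\phi=\kappa^{-1}\sin\kappa r$ and $f=\lambda r^2/2$, so the space is smooth. By construction the radial eigenvalue is at least $\lambda$. We have $-\lambda r-\beta\le f'\le\lambda r$ on $[0,r_1]$, and the stated bounds on $f'$ hold beyond $r_1$. Hence $|f'|\le\lambda r+\beta$.

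It remains to check $\mathcal T\ge\lambda$. Where $r\le r_1$ and $\phi'\ge\frac12$, we have $f'=\lambda r$, so
\[
\mathcal T\ge(1-\phi')\phi^{-2}+\lambda\phi'.
\]
On the rest of $[0,r_1]$,
\[
\mathcal T\ge\tfrac34\phi^{-2}-(\lambda r_1+\beta)\phi^{-1}.
\]
Both right sides are at least $\lambda$ for small $a$. For $r\ge r_1$ we have $f'-Ny\ge\lambda r/2$, and therefore
\[
\mathcal T=(N-1)\phi^{-2}-y'+(f'-Ny)y\ge\phi^{-2}-\lambda+\tfrac12\lambda ry.
\]
This suffices if $ry\ge4$. Otherwise $\phi\le2e^{13}a/\kappa$, and it again suffices for small $a$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}(1) for $\lambda>0$]
For large $R$, define $k>0$ by $Nk^2R=E-2\sqrt{NE/R}$. Let $y$ increase from $0$ to $k$ on $[r_1,r_1+1]$ with $y'\le2k$, equal $k$ on $[r_1+1,R]$, decrease on $[R,R+1]$, and equal $5/r$ afterwards. Then
\[
e_y\le N\big(k+k^2(R+1)+25/R\big)<E
\]
for large $R$. Also $\int_0^ry\le k$ for $r\le r_1+1$, $\int_0^ry\le ry$ on $[r_1+1,R]$, and $ry>4$ for $r\ge R$. Thus Lemma \ref{L2} applies, and gives
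\[
V(R)\ge c\int_{r_1+1}^Re^{Nk(r-r_1-1)}\,dr\ge c'\sqrt R\,e^{\sqrt{NER}},
\]
since $NkR=\sqrt{NER}+O(1)$.
\end{proof}

\subsection{One space for all radii}

The examples so far depend on $R$. To treat all radii at once, we let the expansion at different scales take place in disjoint sectors.

\begin{proof}[Proof of Theorem \ref{C}(2)]
Fix $0<\varepsilon<E/3$. We first find a radial member $(u_0,f_0)$ of $\mathcal M$ such that, for large $r$,
\begin{equation}\label{base}
\begin{gathered}
C^{-1}r^{-2/3}\le u_0'\le Cr^{-2/3},\qquad|u_0''|\le Cr^{-4/3},\\
C^{-1}+\lambda r/2\le f_0'\le\lambda r+\beta-E+\varepsilon.
\end{gathered}
\end{equation}
If $\lambda>0$, apply Lemma \ref{L2} to $y=\delta r^{-2/3}$, cut off on $[r_1,r_1+1]$, with $\delta$ small. Its hypotheses hold because $\int_0^ry\le3ry$ for $r\ge r_1+1$. If $\lambda=0$, apply Lemma \ref{L1} to $q=\delta(1+r^2)^{-2/3}$ with $\delta$ small. Then $u_0'$ solves $y'=q-y^2$. Riccati comparison gives $u_0'\ge\sqrt q$, as $q$ is nonincreasing. It also gives $u_0'\le Cr^{-2/3}$ on $[1,\infty)$, as this function is a supersolution for large $C$.

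Choose a smooth nondecreasing function $\eta$, zero on some interval $[0,t_0]$ and constant on $[1,\infty)$, with
\[
N\int\eta'^2\le E-2\varepsilon,\qquad N\eta(1)^2\ge E-3\varepsilon.
\]
Choose smooth $\chi_j:S^N\to[0,1]$ with disjoint supports, such that $\chi_j=1$ on a ball of radius $C^{-1}j^{-2}$ and $\|\chi_j\|_{C^2}\le Cj^4$. Let $R_j=(1+\varepsilon)^j$. For a large $j_0$, put
\[
v(r,\theta)=\sum_{j\ge j_0}\sqrt{R_j}\;\eta(r/R_j)\,\chi_j(\theta).
\]
This sum is locally finite and vanishes for $r\le r_*:=t_0R_{j_0}$. Let $\zeta(r)$ be smooth, with $0\le\zeta\le r^{-2}$, equal to $0$ for $r\le r_*/2$ and to $r^{-2}$ for $r\ge r_*$. Define $u=u_0+v$ and $f=f_0+w$, where $w$ vanishes near $p$ and
\[
w_r=Nv_r+\int_0^r\big(2Nu_0'v_r+Nv_r^2+\zeta\big).
\]

The constants below do not depend on $j_0$. For each $\theta$ at most one term of $v$ is nonzero, and its radial derivative is supported in $[t_0R_j,R_j]$. Hence
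\[
0\le v_r\le Cr^{-1/2},\qquad|v_{rr}|\le Cr^{-3/2},\qquad0\le w_r\le E-2\varepsilon+Cr_*^{-1/6}.
\]
At radius $r$ only indices $j\le C\ln r$ contribute. So the first and second angular derivatives of $u,u_r,f,f_r$, measured in $g_{S^N}$, are $O(r^2)$. Since $u\ge r^{1/3}/C$ for large $r$, the tangential gradient of $f$, the tensor $\Ric_f^\Sigma$ and the mixed term in \eqref{curv} are all $O(r^{-10})$ when measured in $g$. For $r\ge r_*$, \eqref{curv} and \eqref{base} now give
\begin{align*}
\Ric_f(\partial_r,\partial_r)&\ge\lambda+r^{-2},\\
\Ric_f(Y,Y)&\ge f_0'u_0'-C/r\ge\lambda+r^{-2},
\end{align*}
provided $j_0$ is large. These margins absorb the mixed term. For $r\le r_*$ the metric is unchanged and $\Hess w\ge0$. Thus $\Ric_f\ge\lambda$ everywhere. For large $j_0$ and $r\ge r_*/2$ we also have $0<f_r\le\lambda r+\beta-\varepsilon/2$, so the space belongs to $\mathcal M$.

Finally, if $R_j+1\le R\le R_{j+1}+1$ and $j\ge j_0$, the region where $\chi_j=1$ and $R_j<r<R_j+1$ shows that $V(R)\ge C^{-1}j^{-2N}e^{N\eta(1)\sqrt{R_j}}$. Therefore
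\[
\liminf_{R\to\infty}\frac{\ln V(R)}{\sqrt R}\ge\sqrt{\frac{N(E-3\varepsilon)}{1+\varepsilon}},
\]
which exceeds $c$ when $\varepsilon$ is small.
\end{proof}

\section{Weights with large gradient}\label{s5}

We end with the proof of Theorem \ref{D}. The volume will be carried by very long fibers over a thin region of the base. The idea of warping a circle factor in this way comes from the examples of Nabonnand \cite{Na} and of Pan and Wei \cite{PW}.

Let $\delta:\mathbb R\to(0,\infty)$ be smooth and convex, with $-1\le\delta'\le0$ and $\delta(x)=e^{-x}$ for $x\ge1$. The function
\[
w(x,y)=\sqrt{\delta(x)^2+|y|^2},\qquad(x,y)\in\mathbb R\times\mathbb R^3,
\]
is smooth and convex, and $|Dw|\le1$, where $D$ is the Euclidean derivative. For $L>0$, let $B\subset\mathbb R^5$ be the graph of $Lw$, and put $\nu=(1+L^2|Dw|^2)^{-1/2}$. The second fundamental form of $B$ is $\mathrm{II}=\nu LD^2w\ge0$, and $\Hess w=\nu^2D^2w$ on $B$. The spheres $|y|=\mathrm{const}$ give two principal curvatures equal to $\nu L/w$. So the Gauss equation yields
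\begin{equation}\label{gauss}
\Ric_B\ge\frac{\nu L}w\,\mathrm{II}=L^2\,\frac{\Hess w}w\ge0.
\end{equation}

Given $h\in C^\infty(B)$, $A>0$ and a flat torus $T^j$, set $b=A^2/j$ and
\[
M=B\times T^j,\qquad g=g_B+e^{-2Ah/j}g_{T^j},\qquad f=-(A+b)h.
\]
This metric is complete, with volume form $e^{-Ah}dv_B\,dv_{T^j}$. By the warped product formulas, $\Ric_f$ has no mixed part, and its horizontal and vertical parts are
\begin{equation}\label{warp}
\Ric_B-b\,(\Hess h+dh^2)\qquad\text{and}\qquad\frac Aj\big(\Delta h+b|\nabla h|^2\big)g,
\end{equation}
with derivatives taken on $B$.

\begin{proof}[Proof of Theorem \ref{D}]
For the first assertion take $L=A=4$, $j=1$ and $h=\ln w$. Then $b=16$ and $\Hess h+dh^2=w^{-1}\Hess w$. So $\Ric_f\ge0$ by \eqref{gauss} and \eqref{warp}. Since $|x|+|y|\le C(1+r)$ and $e^{-1-|x|}\le w\le C(1+r)$, the weight grows at most linearly. Moving first in the fiber through $p$ and then horizontally, we see that $B_p(R+C)$ contains all fibers over $\{1\le x\le R,\ |y|\le e^{-x}\}$. Their volume is at least $C^{-1}\int_1^Re^{4x}e^{-3x}dx$. This settles $n=5$, and products with flat tori settle $n>5$.

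For the second assertion take $L=1$, so that $\nu^2\ge\frac12$, and let $A\ge6$. We flatten $h_1=\ln w$ near the axis $y=0$. Since $\Delta w\ge2\nu^2/w$ and $|\nabla w|^2=1-\nu^2$, we have $\Delta h_1\ge0$.

For a large absolute constant $x_0$, consider the region
\[
\Omega=\{x\ge x_0,\ w\le10e^{-x}\}.
\]
Put $\xi=e^xy$, $\langle\xi\rangle=\sqrt{1+|\xi|^2}$ and $\hat g=dx^2+|d\xi|^2$. For $x\ge1$ we have $w=e^{-x}\langle\xi\rangle$ and
\[
\frac{D^2w}w=\frac{dx^2+|d\xi|^2-(d\langle\xi\rangle)^2}{\langle\xi\rangle^2}.
\]
On $\Omega$ this is uniformly comparable to $\hat g$. Hence $\Ric_B\ge C^{-1}\hat g$ and $dh_1^2\le C\hat g$ there. Moreover, $\Hess x=-\nu^2w_xD^2w$, $|w_x|\le e^{-x}$ and $\hat g\le Ce^{2x}g_B$ on $\Omega$. It follows that $\pm\Hess x\le C\hat g$ and $|\Delta x|\le C$.

Fix a smooth $\zeta:\mathbb R\to[-1,1]$ with $\zeta(0)=-1$ and $\zeta=1$ on $[1,\infty)$, and set
\[
h_0=w-x+\zeta(x-x_0).
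\]
On $\Omega$ we have $|\nabla h_0|\le C$, and both $\Hess h_0$ and $dh_0^2$ are at most $C\hat g$. For large $x_0$ we also have $\Delta h_0\ge1/w-C\ge0$ on $\Omega$, and $h_0<h_1-\frac12$ on $\partial\Omega$.

Let $\Theta$ be smooth and convex with $\Theta(t)=\max\{t,0\}$ for $|t|\ge1/A$. Define $h=h_0+\Theta(h_1-h_0)$ on $\Omega$ and $h=h_1$ elsewhere. Then $h$ is smooth, $h_1\le h\le h_1+2$, and on $\Omega$
\[
\Hess h=(1-\Theta')\Hess h_0+\Theta'\Hess h_1+\Theta''(dh_1-dh_0)^2.
\]
Therefore $\Delta h\ge0$ and $\Hess h+dh^2\le C(A)\Ric_B$ on all of $B$. By \eqref{warp}, $\Ric_f\ge0$ as soon as $j=n-4\ge A^2C(A)$. As before, $f$ grows at most linearly.

It remains to compare volumes. Choose $x_1\ge x_0+1$ with $e^{-x_1}\le1/A$. Put $p$ over $(x_1,0)$, and scale the torus so that the fiber through $p$ has diameter at most $1/A$. On
\[
G_0=\{x\ge x_1,\ \langle\xi\rangle\le e^{1-1/A}\}\times T^j
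\]
we have $h=h_0$, so $|\nabla f|$ is bounded there by some $\beta$. On $G_0$ we also have $|y|\le w\le3/A$, whence
\[
h+x\le1+3/A,\qquad r\le x-x_1+8/A.
\]
For $x\ge x_1$ the volume form is $\nu^{-1}e^{(A-3)x}e^{-A(h+x)}\,dx\,d\xi\,dv_{T^j}$. Thus, with an absolute constant $C$,
\[
\Vol(G_0\cap B_p(R))\ge C^{-1}e^{-A}\,\Vol(T^j)\int_{x_1}^{x_1+R-8/A}e^{(A-3)x}\,dx.
\]
This gives the exponential lower bound.

The ball $B_p(R)$ lies over $\{|x-x_1|\le R,\ |y|\le R\}$. Its part in $\{x\le x_1\}$ has volume $O(R^4)$, since $h$ is bounded below there. For $x\ge x_1$ we have $h+x\ge\max\{1,\ln\langle\xi\rangle\}$, and
\[
\int_{\langle\xi\rangle>e^{1-1/A}}\min\{e^{-A},\langle\xi\rangle^{-A}\}\,d\xi\le\frac CA\,e^{-A}.
\]
Consequently
\[
\Vol(B_p(R)\setminus G_0)\le\frac CA\,e^{-A}\,\Vol(T^j)\int_{x_1}^{x_1+R}e^{(A-3)x}\,dx+O(R^4).
\]
The ratio $\Vol(B_p(R)\setminus G_0)/\Vol(G_0\cap B_p(R))$ thus has upper limit at most $C/A$ as $R\to\infty$, with $C$ absolute. Choosing first $A$ and then $n$ large completes the proof.
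\end{proof}

\end{document}
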